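\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{\mathcal C}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Pt}{\mathcal P^+_\tau(M)}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dual solutions beyond strict timelikeness]{Dual solutions for Lorentzian cost functions beyond strict timelikeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
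Dual attainment for optimal transportation is investigated on globally hyperbolic Lorentz-Finsler spacetimes. Every causally related pair of measures is shown to split into one part on which all transport is lightlike and countably many parts which have dual solutions. A global dual solution is obtained when strict timelikeness is replaced by a bound on the mass transported close to the lightcones, and the rate in this bound is sharp. For an absolutely continuous source and exponents $q<1$ it is further proven that one timelike coupling forces the optimal coupling to be timelike, unique and induced by a map.
\end{abstract}
\maketitle

\section{Introduction}

Optimal transportation has become a standard tool of Lorentzian geometry. It characterizes timelike Ricci curvature bounds and the Einstein equations \cite{Mc,MS}, and it underlies the synthetic theory of such bounds \cite{CM}. The relevant cost is $-\ell^q$, where $\ell$ is the time separation and $q\in(0,1]$, and it is set to $\infty$ on pairs which are not causally related. This cost jumps from $0$ to $\infty$ at the lightcones, so the classical construction of Kantorovich potentials does not apply. Moreover an optimal coupling may move mass along lightlike geodesics. Both difficulties are usually excluded by hypothesis.

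The basic existence theorem for the dual problem is due to Kell and Suhr \cite[Theorem 2.8]{KS}, who extended \cite{BP,BPP}. It requires that some coupling be \emph{strictly timelike}, i.e.\ locally bounded away from the lightcones, and that the source have connected support. Later work on potentials retains these hypotheses \cite{Me1,Me2} or imposes conditions on the optimal couplings themselves \cite{Mc,CM,Ak}. Recent duality formulas for the optimal value can be found in \cite{GRZ,BGMV}.

The first main result, Theorem \ref{thmA}, needs neither hypothesis. Every causally related pair splits, independently of $q$, into countably many parts which have dual solutions and a remainder on which every causal coupling has zero cost. Hence the dual problem is always solvable if its constraint is imposed only on a fixed set which carries all causal couplings.

The second main result, Theorem \ref{thmB}, gives global dual solutions and contains the existence theorem of \cite{KS}. Strict timelikeness asks that no mass be transported within distance $r$ of the lightcones for small $r$. For a source whose density is locally bounded below on a connected open set or submanifold, it suffices that this mass be $o(r)$. For compactly supported targets this holds as soon as one coupling satisfies $\int\ell^{-2}d\pi<\infty$. Section \ref{exsharp} shows that $O(r)$ is not enough and that the exponent $2$ cannot be lowered. For strictly timelike pairs with compact supports, Theorem \ref{thmC} removes the connectedness assumption and provides bounded solutions.

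The third main result, Theorem \ref{thmD}, concerns absolutely continuous sources. Optimal couplings are known to be timelike at supercritical speed in Euclidean space \cite{BPP,LPZ}, and on spacetimes when the supports are disjoint and a dual solution exists, see \cite[Theorem 2.12]{KS} and \cite[Theorem 1.3]{Me2}. For $q<1$ McCann \cite[Theorem 7.1]{Mc} proved that at most one optimal coupling is timelike and that such a coupling is induced by a map. Here it is shown for $q<1$ that optimal couplings are lightlike only where all causal couplings are. In particular the timelike $q$-dualisability of \cite{CM} is equivalent to the existence of a single timelike coupling, which need not be optimal. This removes the strict timelikeness and all assumptions on the supports from the existence and uniqueness statement in \cite[Corollary 1.4]{Me2}.

Several ideas are taken from earlier work. Potentials are built from chains, following Rockafellar, in the form used in \cite{BPP,KS}, and the sets called barriers below occur in the proof of \cite[Theorem 2.8]{KS}. The splitting of a coupling into classes of points connected by chains goes back to \cite{BGMS,BC}; in \cite{BGMS} countably many classes are obtained when the cost is finite on an open set. Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW} derive potentials from a strict Hall condition for continuous costs with values in $(-\infty,\infty]$. Proposition \ref{propirr} adapts these arguments to the discontinuous Lorentzian cost. The formulation of Theorem \ref{thmA} is modelled on the irreducible decomposition and the quasi-sure duality of martingale transport \cite{BJ,BNT}.

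Section \ref{results} fixes the setting and states the results, Section \ref{examples} discusses two examples, and the theorems are proven in Section \ref{proofs}.

\section{Results}\label{results}

The setting is that of \cite{KS}. Let $M$ be a connected smooth manifold with a complete Riemannian metric, whose norm, distance and volume are denoted by $|\cdot|$, $\dist$ and $\Leb$. Let $\LL\colon TM\to\R$ be continuous, positively homogeneous of degree $2$ and smooth off the zero section, with fiber Hessian of signature $(+,-,\dots,-)$. The causal structure $\C$ is the closure of a component of $\{\LL>0\}$, and its fibers are convex cones with nonempty interior. Vectors in $\inte\C$ are \emph{timelike}. One has $\partial_v\LL(v)w>0$ if $0\ne v\in\C$ and $w$ is timelike at the same point.

Write $x\le y$ if $x=y$ or if a causal curve runs from $x$ to $y$. Let $J^+\subset M\times M$ be this relation and $J^\pm(A)$ the causal future and past of a set $A$. For $x\le y$ let $\ell(x,y)$ be the supremum of $\int\sqrt{\LL(\dot\gamma)}\,dt$ over causal curves from $x$ to $y$. The spacetime is assumed to be globally hyperbolic. The following standard consequences are used freely, see \cite{Su,BeSu,Mi} and \cite[Section 2]{KS}.
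\begin{itemize}
\item The relation $\le$ is a closed partial order, and $J^+(K)\cap J^-(K)$ is compact for compact $K$.
\item The function $\ell$ is finite and continuous on $J^+$ and satisfies the reverse triangle inequality. The set $I^+:=\{\ell>0\}$ is open in $M\times M$.
\item Distinct points $x\le y$ are joined by a curve of length $\ell(x,y)$ which solves the Euler-Lagrange equation of $\LL$.
\item There is a smooth function $\tau\colon M\to\R$ with $d\tau(v)\ge\max\{\sqrt{\LL(v)},|v|\}$ for $v\in\C$.
\end{itemize}

For $q\in(0,1]$ define the cost
$$c(x,y):=\begin{cases}-\ell(x,y)^q,& x\le y,\\ \infty,&\text{otherwise.}\end{cases}$$
A coupling is \emph{causal} if it is concentrated on $J^+$ and \emph{timelike} if it is concentrated on $I^+$. Let $\Pt$ be the set of pairs $(\mu,\nu)$ of Borel probability measures which have a causal coupling and satisfy $\tau\in L^1(\mu)\cap L^1(\nu)$. All causal couplings of such a pair have finite cost. The function $c(x,y)+1+|\tau(x)|+|\tau(y)|$ is nonnegative and lower semicontinuous, so optimal couplings exist \cite[Theorem 4.1]{Vi}. By \cite[Theorem 1.a]{BGMS} each of them is concentrated on a Borel set $\Gamma\subset J^+$ which is \emph{$c$-cyclically monotone}, i.e.
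$$\sum_{i=0}^k c(x_i,y_i)\le\sum_{i=0}^k c(x_{i+1},y_i)\quad\text{for all }(x_i,y_i)\in\Gamma,\text{ where }x_{k+1}:=x_0 .$$

A function $\psi\colon M\to[-\infty,\infty]$ is \emph{$c$-convex} if
\begin{equation}\label{cconv}
\psi(x)=\sup_{y\ge x}\{\zeta(y)-c(x,y)\}
\end{equation}
for some $\zeta\colon M\to[-\infty,\infty]$. Such a function is nonincreasing along causal curves. Its transform $\psi^c(y):=\inf_{x\le y}\{\psi(x)+c(x,y)\}$ satisfies $\psi^c\ge\zeta$.

\begin{definition}
A $c$-convex function $\psi$ is a \emph{solution to the dual Kantorovich problem (DKP)} for $(\mu,\nu)$ if it is finite $\mu$-almost everywhere and $\psi^c(y)-\psi(x)=c(x,y)$ holds $\pi$-almost everywhere for every optimal coupling $\pi$.
\end{definition}

This is \cite[Definition 2.4]{KS}, with the value $-\infty$ allowed as in \cite{Me2} and in the construction of \cite{KS}. It is an almost everywhere notion, and no identity at every point of $\supp\pi$ is claimed below.

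If $P$ is a Borel set with $J^-(P)\subset P$, then every causal coupling $\pi$ satisfies
\begin{equation}\label{flux}
\mu(P)-\nu(P)=\pi\big(P\times(M\setminus P)\big).
\end{equation}

\begin{definition}
A Borel set $P$ with $J^-(P)\subset P$ and $\mu(P)=\nu(P)$ is a \emph{barrier} for $(\mu,\nu)$. The pair is \emph{irreducible} if every barrier has measure $0$ or $1$.
\end{definition}

\begin{theorem}[Dual solutions for arbitrary pairs]\label{thmA}
Let $(\mu,\nu)\in\Pt$. There is a Borel function $u\colon M\to[0,1]$, nonincreasing along causal curves and independent of $q$, with the following properties. Denote by $M_i$ the at most countably many level sets of $u$ of positive $\mu$-measure, and by $N$ the complement of their union.
\begin{enumerate}
\item[(a)] Every causal coupling is concentrated on $\Sigma:=\{(x,y)\in J^+|\;u(x)=u(y)\}$ and vanishes on $I^+\cap(N\times M)$.
\item[(b)] The normalized restrictions $(\mu_i,\nu_i)$ of $(\mu,\nu)$ to $M_i$ are irreducible, and their DKP has a solution for every $q$.
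\item[(c)] For every $q$ there are Borel functions $\psi,\zeta\colon M\to[-\infty,\infty]$, finite almost everywhere for $\mu$ and $\nu$ respectively, with
$$\zeta(y)\le\psi(x)+c(x,y)\quad\text{for all }(x,y)\in\Sigma,$$
such that a causal coupling $\pi$ is optimal if and only if equality holds $\pi$-almost everywhere.
\end{enumerate}
If $(\mu,\nu)$ is irreducible, then $u$ can be taken constant and the DKP for $(\mu,\nu)$ has a solution.
\end{theorem}

\begin{cor}\label{corcyc}
A causal coupling of a pair in $\Pt$ is optimal if and only if it is concentrated on a $c$-cyclically monotone Borel set.
\end{cor}

For timelike couplings see \cite{CM}. For general lower semicontinuous costs with infinite values the statement is false \cite[Example 3.1]{AP}.

To measure the distance of a transport from the lightcones, put
$$\delta(x,y):=\dist\big(x,M\setminus J^-(y)\big).$$
The sets $\{\delta\ge r\}$, $r>0$, are closed because $J^+$ is, and they are contained in $I^+$. Lemma \ref{lemdef} shows that $\delta\ge\kappa\ell^2$ on each compact subset of $J^+$ for some $\kappa>0$.

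\begin{definition}\label{defdepth}
The \emph{depth} of a causal coupling $\pi=\mu\otimes\pi_x$ is the function $D_\pi$ which assigns to $x$ the $\pi_x$-essential supremum of $\delta(x,\cdot)$. A pair $(\mu,\nu)$ is \emph{strictly timelike} if it has a causal coupling $\pi$ such that, for every compact $K$, the $\pi$-essential infimum of $\delta$ on $K\times M$ is positive.
\end{definition}

\begin{remark}
This covers the earlier notions of strict timelikeness. In \cite[Definition 2.6]{KS} the measures are joined by causal curves $\gamma\colon[0,1]\to M$ whose velocities are locally bounded away from $\partial\C$. This is understood to mean that over each compact set almost all velocities satisfy $|v|\ge\e$ and $\LL(v)\ge\e|v|^2$ for some $\e>0$. Almost every curve starting in $B_1(x_0)$ then has an initial arc in $\overline{B_2(x_0)}$ of Lorentzian length at least $\sqrt\e\min\{1,\e\}$. If $w$ is the endpoint of this arc, then $\delta(\gamma(0),\gamma(1))\ge\delta(\gamma(0),w)\ge\kappa\e\min\{1,\e\}^2$. In \cite{Me1,Me2} one assumes $\supp\pi\subset I^+$ together with conditions that make $\supp\pi\cap(K\times M)$ compact, and $\delta\ge\kappa\ell^2$ applies directly.
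\end{remark}

\begin{theorem}[Existence of global dual solutions]\label{thmB}
Let $(\mu,\nu)\in\Pt$, and let $\mu$ be concentrated on a connected Borel set $\Omega\subset\supp\mu$. Assume that some causal coupling $\pi$, not necessarily optimal, satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] Each point of $\Omega$ has a neighborhood $U$ in $M$ with $\mu(U\cap\{D_\pi<r\})=0$ for some $r>0$.
\item[(ii)] The set $\Omega$ is an embedded $C^1$-submanifold of any positive dimension, $\mu$ is equivalent to its volume measure $\Leb_\Omega$, and each point of $\Omega$ has a neighborhood $U$ in $\Omega$ with
$$\liminf_{r\downarrow0}\frac1r\,\Leb_\Omega\big(U\cap\{D_\pi<r\}\big)=0 .$$
\end{enumerate}
Then $(\mu,\nu)$ is irreducible, and its DKP has a solution for every $q\in(0,1]$.
\end{theorem}

A strictly timelike pair with connected $\supp\mu$ satisfies (i) with $\Omega=\supp\mu$. Condition (i) is weaker in two ways: it imposes nothing on $\supp\mu\setminus\Omega$, and it concerns only an arbitrarily small part of the mass leaving each point. Condition (ii) also lets the transport become lightlike on sets which disconnect $\Omega$. It applies to open sets as well as to spacelike hypersurfaces.

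\begin{cor}\label{corL2}
Let $(\mu,\nu)\in\Pt$ with $\mu=\rho\Leb_\Omega$, where $\Omega$ is a connected embedded $C^1$-submanifold of positive dimension and $\rho$ is locally bounded away from $0$ on $\Omega$. Let $J^+(K)\cap\supp\nu$ be compact for all compact $K$. If some causal coupling $\pi$ satisfies
$$\pi\big(\{(x,y)|\;x\in K,\ \ell(x,y)<s\}\big)=o(s^2)\quad\text{as }s\downarrow0$$
for all compact $K\subset\Omega$, then the DKP has a solution for every $q$. This holds in particular if $\int\ell^{-2}d\pi<\infty$.
\end{cor}

\begin{proof}
Let $K$ be a compact neighborhood of a point in $\Omega$. If $D_\pi(x)<r$, then $\delta(x,\cdot)<r$ holds $\pi_x$-almost everywhere. With $\delta\ge\kappa\ell^2$ one obtains
$$\Leb_\Omega(K\cap\{D_\pi<r\})\le C\,\pi\big(\{x\in K,\ \ell<\sqrt{r/\kappa}\}\big)=o(r),$$
so (ii) holds. For the last claim use $s^{-2}\pi(\{\ell<s\})\le\int_{\{\ell<s\}}\ell^{-2}d\pi\to0$.
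\end{proof}

The rates in Theorem \ref{thmB}(ii) and Corollary \ref{corL2} are sharp by Proposition \ref{propex}. Irreducibility itself is not necessary for a solution to exist, as the next theorem shows. A necessary and sufficient condition on the marginals is not claimed.

\begin{theorem}[Bounded dual solutions]\label{thmC}
Let $(\mu,\nu)$ be strictly timelike with compact, possibly disconnected, supports. For every $q$ the DKP has a solution $\psi$ which is bounded on $\supp\mu$ and satisfies $\psi^c\in L^\infty(\nu)$. In particular $\int\psi^cd\nu-\int\psi\,d\mu$ equals the optimal cost.
\end{theorem}

By Theorem \ref{thmA}(a) no causal coupling is timelike over $N$. For absolutely continuous sources this is the only obstruction, apart from mass left at rest when $q=1$.

\begin{theorem}[Timelikeness of optimal couplings]\label{thmD}
Let $(\mu,\nu)\in\Pt$ with $\mu\ll\Leb$, and let $N$ be as in Theorem \ref{thmA}.
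\begin{enumerate}
\item[(a)] Let $\pi$ be optimal. For $\pi$-almost every $(x,y)$ with $x\notin N$ one has $\ell(x,y)>0$, or else $q=1$ and $x=y$.
\item[(b)] For $q<1$ there is a Borel map $F\colon M\setminus N\to M$ such that the optimal couplings are exactly the causal couplings whose restriction to $(M\setminus N)\times M$ is $(\id,F)_\sharp(\mu|_{M\setminus N})$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cortime}
Let $(\mu,\nu)\in\Pt$ with $\mu\ll\Leb$, and let $q<1$. The following are equivalent:
\begin{enumerate}
\item[(1)] some coupling is timelike,
\item[(2)] $\mu(N)=0$,
\item[(3)] every optimal coupling is timelike.
\end{enumerate}
In this case the optimal coupling is unique and induced by a map. For $q=1$ the three conditions are equivalent if $\mu$ and $\nu$ are mutually singular.
\end{cor}

\begin{proof}
Theorem \ref{thmA}(a) gives (1)$\Rightarrow$(2). Theorem \ref{thmD} gives (2)$\Rightarrow$(3) and the uniqueness; note that a coupling of mutually singular measures vanishes on the diagonal. Since optimal couplings exist, (3) implies (1).
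\end{proof}

\section{Two Examples}\label{examples}

Both examples live in the Minkowski plane with null coordinates $(a,b)$, i.e.\ $\LL(v)=v_1v_2$ and $\C=\{v_1,v_2\ge0\}$, with the Euclidean metric. For $x=(a,b)\le y=(a',b')$ one has
$$\ell(x,y)^2=(a'-a)(b'-b),\qquad \delta(x,y)=\min\{a'-a,\,b'-b\}.$$

\subsection{An example at the critical rate}\label{exsharp}

Let $\mu$ be the normalized Lebesgue measure on the connected Lipschitz domain
$$\Omega:=\{(a,b)|\;-1<a<1,\ -1<b<\max\{a,0\}^2\}.$$
Up to a null set $\Omega$ is the union of
$$\Omega_0:=\Omega\cap\{b<0\}\quad\text{and}\quad\Omega_k:=\Omega\cap\Big\{b>0,\ \frac1{k+1}<a<\frac1k\Big\},\quad k\ge1 .$$
Put $y_0:=(2,0)$ and $y_k:=(1/k,2)$ for $k\ge 1$. Let $T$ map $\Omega_k$ to $y_k$, and set $\nu:=T_\sharp\mu$ and $\pi:=(\id,T)_\sharp\mu$. The supports of $\mu$ and $\nu$ are compact and disjoint.

\begin{prop}\label{propex}
The coupling $\pi$ is timelike and satisfies
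$$\Leb(\Omega\cap\{D_\pi<r\})\le4r,\qquad\pi(\{\ell<s\})\le2s^2\qquad\text{for all }r,s>0.$$
In particular $\int\ell^{-p}d\pi<\infty$ for all $0<p<2$. Nevertheless the DKP for $(\mu,\nu)$ has no solution for any $q\in(0,1]$.
\end{prop}

\begin{proof}
One has $D_\pi=|b|$ on $\Omega_0$ and $D_\pi=1/k-a$ on $\Omega_k$. The height of $\Omega_k$ is at most $k^{-2}$, so
$$\Leb(\Omega\cap\{D_\pi<r\})\le 2r+r\sum_{k\ge1}k^{-2}\le4r .$$
The second bound follows because $\ell(x,T(x))^2\ge D_\pi(x)$ and $\Leb(\Omega)>2$.

The set $J^-(y_0)$ contains $\Omega_0$ and $y_0$ and misses all other $\Omega_j$ and $y_j$. The set $J^-(y_0)\cup J^-(y_k)$ contains in addition the $\Omega_j$ and $y_j$ with $j\ge k$ and misses the remaining ones. All these sets are therefore barriers. By \eqref{flux} the coupling $\pi$ is the only causal one, hence optimal.

Suppose that $\psi$ is a solution. Then all $\psi^c(y_k)$ are finite. For $k\ge1$ and almost every $x\in\Omega_{k+1}$ one has
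$$\psi^c(y_{k+1})=\psi(x)-\ell(x,y_{k+1})^q,\qquad\psi^c(y_k)\le\psi(x)-\ell(x,y_k)^q .$$
Let $x$ approach the line $a=1/(k+1)$. This gives
$$\psi^c(y_{k+1})-\psi^c(y_k)\ge\Big(\frac1k-\frac1{k+1}\Big)^{q/2}\ge\frac1{k+1},$$
so $\psi^c(y_k)\to\infty$. Each $x\in\Omega$ with $a<0$ lies in the past of all $y_k$, whence $\psi(x)\ge\sup_k\psi^c(y_k)=\infty$. These points have positive measure, a contradiction.
\end{proof}

The same happens in every dimension. Multiply the plane by a flat torus and both measures by its normalized volume. The coupling which acts by $\pi$ in each fiber is optimal and satisfies bounds of the same order, and the last paragraph of the proof applies in almost every fiber.

\subsection{An example which is not strictly timelike}

Let $\mu$ be the normalized Lebesgue measure on $\Omega:=(-1,1)\times(0,1)$, let
$$T(a,b):=\big(a+\sqrt{|a|},\sqrt b\,\big),$$
and put $\nu:=T_\sharp\mu$. The supports overlap. Since $\supp\nu\subset\{b\le1\}$, every causal coupling has $\delta\le1-b$ almost everywhere, so the pair is not strictly timelike.

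The coupling induced by $T$ has depth $\min\{\sqrt{|a|},\sqrt b-b\}$, which vanishes on the segment $a=0$ cutting $\Omega$ in two. On every compact subset of $\Omega$, however, the depth is smaller than $r$ only on a set of measure $O(r^2)$. By Theorem \ref{thmB}(ii) the DKP has a solution for every $q$. By Corollary \ref{cortime} the optimal coupling for $q<1$ is timelike, unique and induced by a map.

\begin{remark}
Corollary \ref{cortime} fails for general $\mu$. Put equal masses at $x_1=(0,0)$, $x_2=(-1,-1)$ and at $y_1=(A,1/A)$, $y_2=(0,1)$. The coupling $x_i\mapsto y_i$ is timelike. For large $A$ the only optimal coupling is the crossed one, which contains the lightlike pair $(x_1,y_2)$.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{thmA}}

The first lemma shows that a potential for one coupling serves for all optimal couplings. The truncation argument is that of \cite{BS}.

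\begin{lemma}\label{lemtrunc}
Let $(\mu,\nu)\in\Pt$, and let $\psi,\zeta$ be Borel functions, finite almost everywhere for $\mu$ and $\nu$ respectively. Suppose that $\zeta(y)\le\psi(x)+c(x,y)$ holds almost everywhere for every causal coupling, with equality almost everywhere for one causal coupling $\pi$. Then a causal coupling $\pi'$ is optimal if and only if equality holds $\pi'$-almost everywhere.
\end{lemma}

\begin{proof}
Let $\psi_n,\zeta_n$ be the truncations at $\pm n$. If $\psi(x)\ge\zeta(y)$, then $\psi_n(x)-\zeta_n(y)$ is nonnegative and increases to $\psi(x)-\zeta(y)$. Since $c\le0$ on $J^+$, every causal coupling $\pi'$ satisfies
$$\int\ell^qd\pi'\le\int\big(\psi(x)-\zeta(y)\big)d\pi'=\lim_{n\to\infty}\Big(\int\psi_nd\mu-\int\zeta_nd\nu\Big).$$
The right hand side does not depend on $\pi'$. Taking $\pi'=\pi$ shows that it equals $\int\ell^qd\pi<\infty$, and the claim follows.
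\end{proof}

\begin{prop}\label{propirr}
Let $(\mu,\nu)\in\Pt$ be irreducible, and let $\pi$ be a causal coupling concentrated on a $c$-cyclically monotone Borel set. Then there are Borel functions $\psi,\zeta$ related by \eqref{cconv} such that $\psi(x)$ and $\zeta(y)$ are finite and $\zeta(y)=\psi(x)+c(x,y)$ for $\pi$-almost all $(x,y)$. The function $\psi$ solves the DKP.
\end{prop}

\begin{proof}
By inner regularity $\pi$ is concentrated on a $\sigma$-compact $c$-cyclically monotone set $\Gamma\subset J^+$. A \emph{chain} is a sequence $z_i=(x_i,y_i)\in\Gamma$, $0\le i\le k$, with $x_{i+1}\le y_i$ for $i<k$. Write $z\to z'$ if a chain leads from $z$ to $z'$. As $J^+$ is closed, the relation $E:=\{(z,z')|\;z\to z'\}$ is $\sigma$-compact. Let $p_1,p_2$ be the projections of $M\times M$. For $z\in\Gamma$ put
\begin{align*}
\Gamma^+(z)&:=\{z'|\;z\to z'\},& P&:=J^-\big(p_2(\Gamma^+(z))\big),\\
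\Gamma^-(z)&:=\{z'|\;z'\to z\},& Q&:=J^+\big(p_1(\Gamma^-(z))\big).
\end{align*}
These sets are $\sigma$-compact, and by the definition of chains
$$\Gamma\cap(P\times M)=\Gamma^+(z)\subset M\times P,\qquad\Gamma\cap(M\times Q)=\Gamma^-(z)\subset Q\times M .$$
By \eqref{flux} both $P$ and $M\setminus Q$ are barriers. Hence $\pi(\Gamma^+(z))=\mu(P)$ and $\pi(\Gamma^-(z))=\nu(Q)$ belong to $\{0,1\}$.

Let $A^\pm:=\{z\in\Gamma|\;\pi(\Gamma^\pm(z))=1\}$. By Fubini's theorem $E$ agrees up to $\pi\otimes\pi$-null sets with $A^+\times\Gamma$ and with $\Gamma\times A^-$, hence with $A^+\times A^-$. So $\alpha:=(\pi\otimes\pi)(E)$ satisfies $\alpha=\pi(A^+)=\pi(A^-)=\alpha^2$.

\emph{Case $\alpha=0$.} Then $(\mu\otimes\nu)(J^+)=0$, so $\supp\mu\times\supp\nu$ misses the open set $I^+$. Put $\zeta:=0$ on $\supp\nu$ and $\zeta:=-\infty$ elsewhere, and define $\psi$ by \eqref{cconv}. For all $(x,y)\in J^+\cap(\supp\mu\times\supp\nu)$ one has $\psi(x)=\zeta(y)=c(x,y)=0$.

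\emph{Case $\alpha=1$.} Fix $z_0=(x_0,y_0)\in A^+\cap A^-$ and set
$$\zeta(y):=\sup\Big\{\sum_{i=0}^{k-1}\big[c(x_i,y_i)-c(x_{i+1},y_i)\big]+c(x_k,y_k)\Big\},$$
where the supremum runs over all chains starting at $z_0$ with $y_k=y$. Define $\psi$ by \eqref{cconv}. Appending a point $(x,y)\in\Gamma$ to a chain with $y_k\ge x$ shows $\zeta(y)\ge\psi(x)+c(x,y)$. The reverse inequality is part of \eqref{cconv}, so equality holds on $\Gamma$, as an identity in $[-\infty,\infty]$. Consequently, for $(x,y)\in\Gamma$ and $x'\le y$,
\begin{equation}\label{step}
\psi(x')\ge\psi(x)+c(x,y)-c(x',y).
\end{equation}
Cyclical monotonicity gives $\psi(x_0)\le0$, and the trivial chain gives $\psi(x_0)\ge0$. Iterating \eqref{step} yields $\psi>-\infty$ on $p_1(\Gamma^+(z_0))$ and $\psi<\infty$ on $p_1(\Gamma^-(z_0))$. Both $\Gamma^+(z_0)$ and $\Gamma^-(z_0)$ have full measure, so $\psi(x)$ and $\zeta(y)$ are finite $\pi$-almost everywhere.

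For measurability exhaust $\Gamma$, or $\supp\nu$ in the first case, by compact sets. If the suprema are restricted to one of these sets and to one chain length, they define upper semicontinuous functions, because $J^+$ is closed and $c$ is continuous on it. Thus $\zeta$ and $\psi$ are countable suprema of Borel functions.

Finally Lemma \ref{lemtrunc} shows that $\zeta(y)=\psi(x)+c(x,y)$ almost everywhere for every optimal coupling. Since $\zeta(y)\le\psi^c(y)\le\psi(x)+c(x,y)$ on $J^+$, the function $\psi$ solves the DKP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The space $L^1(\mu)$ is separable. So there are barriers $P_1,P_2,\dots$ whose indicator functions are $L^1(\mu)$-dense among the indicator functions of all barriers. Put
\begin{equation}\label{defu}
u:=\sum_{k\ge1}3^{-k}\,1_{P_k}.
\end{equation}
This function is nonincreasing along causal curves, and $u(x)=u(y)$ if and only if $x$ and $y$ lie in the same sets $P_k$.

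(a) By \eqref{flux} every causal coupling is concentrated on $\Sigma$. In particular $u_\sharp\mu=u_\sharp\nu$. Let $Z$ be the image under $u$ of a countable dense subset of $M$. Suppose $(x,y)\in\Sigma\cap I^+$. The set of points $w$ with $(x,w),(w,y)\in I^+$ is open and nonempty, and by monotonicity $u$ equals $u(x)$ on it. Hence $u(x)\in Z$. The set $N_0:=N\cap u^{-1}(Z)$ is a countable union of level sets of measure zero, so it is null for $\mu$ and $\nu$. Since
\begin{equation}\label{null}
\Sigma\cap I^+\cap(N\times M)\subset N_0\times N_0,
\end{equation}
assertion (a) follows.

(b) By (a) the normalized restriction of a causal coupling to $M_i\times M_i$ couples $\mu_i$ and $\nu_i$, so $(\mu_i,\nu_i)\in\Pt$. Let $t_i$ be the value of $u$ on $M_i$, and let $P$ be a barrier for $(\mu_i,\nu_i)$. The set
$$P':=\{u>t_i\}\cup(P\cap M_i)$$
satisfies $J^-(P')\subset P'$ and $\mu(P')=\nu(P')$, so it is a barrier for $(\mu,\nu)$. Each $P_k$ contains $M_i$ or is disjoint from it. By density $\mu(P'\cap M_i)\in\{0,\mu(M_i)\}$, i.e.\ $\mu_i(P)\in\{0,1\}$. Thus $(\mu_i,\nu_i)$ is irreducible.

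Let $\pi$ be a causal coupling of $(\mu,\nu)$ concentrated on a $c$-cyclically monotone Borel set, for instance an optimal one. Apply Proposition \ref{propirr} to its normalized restriction to $M_i\times M_i$. This gives functions $\psi_i,\zeta_i$, and $\psi_i$ solves the DKP for $(\mu_i,\nu_i)$.

(c) Define $(\psi,\zeta)$ to be $(\psi_i,\zeta_i)$ on $M_i$, $(\infty,-\infty)$ on $N_0$, and $(0,0)$ on $N\setminus N_0$. By \eqref{null} the required inequality holds on all of $\Sigma$, with equality $\pi$-almost everywhere. Lemma \ref{lemtrunc} gives (c).

The last sentence of the theorem follows by applying Proposition \ref{propirr} and Lemma \ref{lemtrunc} to $(\mu,\nu)$ itself.
\end{proof}

The proof used only the cyclical monotonicity of $\pi$, and (c) shows that $\pi$ is optimal. This proves Corollary \ref{corcyc}.

\subsection{Proof of Theorem \ref{thmB}}

The next lemma contains the comparison of $\delta$ and $\ell$ announced in Section \ref{results}, together with a reverse estimate needed for Theorem \ref{thmD}.

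\begin{lemma}\label{lemdef}
Let $X$ be a smooth complete timelike vector field with flow $\phi$.
\begin{enumerate}
\item[(a)] For every compact $K\subset M$ there is $\kappa>0$ such that $\delta(x,y)\ge\kappa\,\ell(x,y)^2$ for all $x,y\in K$ with $x\le y$.
\item[(b)] If $x\le y$ and $x\ne y$, there is $\kappa>0$ such that $\ell(\phi_{-r}(x),y)\ge\kappa\sqrt r$ for all small $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b) take $K=\{x,y\}$. Let $K':=J^+(K)\cap J^-(K)$, and let $S$ be the compact set of unit vectors of $\C$ over $K'$. For $v\in S\cap T_pM$ put
$$W(v,a,b):=d\phi_a(v)+bX(\phi_a(p)),\qquad H:=\LL\circ W .$$
Since $\partial_v\LL(v)X>0$ on $S$, there are $\e>0$ and $0<m\le B$ with
$$m\le\partial_bH\le B,\qquad|\partial_aH|\le B\qquad\text{for }|a|,|b|\le\e .$$
Near a nonzero vector of $\partial\C$ the function $\LL$ is a submersion, so there $\{\LL\ge0\}$ coincides with $\C$. After decreasing $\e$, the inequality $H\ge0$ therefore implies $W\in\C$. With $\Lambda:=B/m\ge1$ one has $H(v,a,\Lambda|a|)\ge\LL(v)$ for $\Lambda|a|\le\e$. Hence, whenever $\Lambda|a|+|\beta|\le\e$,
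\begin{equation}\label{Hest}
H(v,a,\Lambda|a|+\beta)\ge\LL(v)+\begin{cases}m\beta,&\beta\ge0,\\B\beta,&\beta\le0.\end{cases}
\end{equation}

Assume $x\ne y$, as (a) is trivial otherwise. Let $\gamma\colon[0,T]\to K'$ be a maximizing curve from $x$ to $y$ with $|\dot\gamma|=1$. Then $T\le T_0:=\max_K\tau-\min_K\tau$. For a $C^1$-function $f$ the curve $\gamma_f(t):=\phi_{f(t)}(\gamma(t))$ has velocity $W(\dot\gamma,f,f')$.

(a) Put $g:=\LL(\dot\gamma)$, $G:=\max_S\LL$, $\theta:=\min\{1/B,\e/(2G)\}$ and
$$f(t):=\theta\int_t^Te^{\Lambda(t-s)}g(s)\,ds .$$
Then $f\ge0$, $f(T)=0$, $f'=\Lambda f-\theta g$ and $\Lambda f+\theta g\le2\theta G\le\e$. By \eqref{Hest} one has $\LL(\dot\gamma_f)\ge(1-B\theta)g\ge0$. So $\gamma_f$ is causal and $\phi_{f(0)}(x)\le y$. The Cauchy-Schwarz inequality gives
$$f(0)\ge\theta e^{-\Lambda T_0}\int_0^Tg\,ds\ge\frac{\theta e^{-\Lambda T_0}}{T_0}\,\ell(x,y)^2 .$$
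In a flow box of $X$ all vectors close to $X$ are timelike. Using straight segments in finitely many such boxes one finds $\kappa'>0$ with $B_{\kappa'r}(p)\subset J^-(\phi_r(p))$ for all $p\in K$ and $0<r\le\e$. Hence $\delta(x,y)\ge\kappa'f(0)$.

(b) Put
$$f(t):=-r\,\frac{e^{\Lambda(T-t)}-1}{e^{\Lambda T}-1},\qquad\beta:=\frac{r\Lambda}{e^{\Lambda T}-1}.$$
Then $f(0)=-r$, $f(T)=0$ and $f'=\Lambda|f|+\beta$. For small $r$ the estimate \eqref{Hest} gives $\LL(\dot\gamma_f)\ge m\beta$. So $\gamma_f$ is a causal curve from $\phi_{-r}(x)$ to $y$ of length at least $T\sqrt{m\beta}$.
\end{proof}

\begin{lemma}\label{lemdepth}
Let $P$ be a barrier and $\pi$ a causal coupling. Then
\begin{equation}\label{depth}
\dist(x,M\setminus P)\ge D_\pi(x)\quad\text{for $\mu$-almost every }x\in P .
\end{equation}
In particular, if $D_\pi\ge r$ holds $\mu$-almost everywhere on a ball $U$ of radius less than $r/2$, then $\mu(U\cap P)=0$ or $U\subset P$.
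\end{lemma}

\begin{proof}
By \eqref{flux} one has $\pi_x(P)=1$ for $\mu$-almost every $x\in P$. If $y\in P$, then $J^-(y)\subset P$ and so $\delta(x,y)\le\dist(x,M\setminus P)$. This proves \eqref{depth}. If $\mu(U\cap P)>0$, then some $x\in U$ satisfies $U\subset B_r(x)\subset P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $P\neq M$ be a barrier. The claim is that each point of $\Omega$ has a neighborhood in $\Omega$ on which $1_P$ is $\mu$-almost everywhere constant. Under (i) this follows from Lemma \ref{lemdepth}.

Under (ii) shrink $U$ so that it is bi-Lipschitz equivalent to an open cube, and consider on $U$ the functions
$$f_r(x):=\min\Big\{1,\frac1r\dist(x,M\setminus P)\Big\}.$$
They are $1/r$-Lipschitz and vanish outside $P$. By \eqref{depth} and the equivalence of $\mu$ and $\Leb_\Omega$, one has $f_r=1_P$ almost everywhere outside $U_r:=U\cap\{D_\pi<r\}$. The gradient of a Lipschitz function vanishes almost everywhere on each of its level sets. Therefore
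$$\int_U|f_r-1_P|\,d\Leb_\Omega\le\Leb_\Omega(U_r),\qquad\int_U|\nabla f_r|\,d\Leb_\Omega\le\frac1r\,\Leb_\Omega(U_r).$$
Both right hand sides tend to $0$ along a sequence $r\downarrow0$. By the Poincar\'e inequality on the cube, $1_P$ is almost everywhere constant on $U$. This proves the claim.

Nonempty relatively open subsets of $\Omega$ have positive $\mu$-measure. So the local constant is a well defined and locally constant function on the connected set $\Omega$, hence constant. Covering $\Omega$ by countably many of the neighborhoods gives $\mu(P)\in\{0,1\}$. Thus $(\mu,\nu)$ is irreducible, and Theorem \ref{thmA} provides the solution.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Let $\pi'$ be a coupling as in Definition \ref{defdepth}. As $\supp\mu$ is compact, there is $r>0$ with $\supp\pi'\subset\{\delta\ge r\}\subset I^+$. Cover $\supp\mu$ by finitely many balls of radius $r/3$. By Lemma \ref{lemdepth} the function \eqref{defu} is $\mu$-almost everywhere constant on each of them. So there are only finitely many $M_i$, and $\mu(N)=0$. Let $t_i,\psi_i,\zeta_i$ be as in the proof of Theorem \ref{thmA}, and let $B$ be the maximum of $\ell^q$ on $J^+\cap(\supp\mu\times\supp\nu)$.

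First one shows that $\psi_i$ and $\zeta_i$ are essentially bounded. Cover the compact support of $\pi'|_{M_i\times M_i}$ by finitely many open sets $U\times V\subset I^+$ which meet it. For each of them $\mu_i(U)$ and $\nu_i(V)$ are positive, so there are $x'\in U$ and $y'\in V$ with $\psi_i(x')$ and $\zeta_i(y')$ finite. By \eqref{cconv} one has $\psi_i\ge\zeta_i(y')$ on $U$ and $\zeta_i\le\psi_i(x')$ on $V$. Thus $\psi_i$ is essentially bounded below and $\zeta_i$ is essentially bounded above. Further $0\le\psi_i(x)-\zeta_i(y)\le B$ almost everywhere for an optimal coupling of $(\mu_i,\nu_i)$. Hence there is $A<\infty$ such that for all $i$ the sets
$$M_i':=M_i\cap\supp\mu\cap\{|\psi_i|\le A\},\qquad M_i'':=M_i\cap\supp\nu\cap\{|\zeta_i|\le A\}$$
have full measure for $\mu_i$ and $\nu_i$ respectively.

Choose $\lambda>0$ with $\lambda|t_i-t_j|\ge2A+B$ for $i\ne j$. Put $\zeta:=\zeta_i+\lambda t_i$ on $M_i''$ and $\zeta:=-\infty$ outside these sets, and define $\psi$ by \eqref{cconv}. Let $x\in M_i'$ and $y\in M_j''$ with $x\le y$. Then
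\begin{equation}\label{glue}
\zeta(y)-c(x,y)\le\psi_i(x)+\lambda t_i .
\end{equation}
Indeed, for $j=i$ this holds by the definition of $\psi_i$. For $j\ne i$ one has $t_j<t_i$, and the left hand side is at most $A+B+\lambda t_j\le-A+\lambda t_i$. Thus $\psi\le\psi_i+\lambda t_i$ on $M_i'$.

By Theorem \ref{thmA}(c) every optimal coupling is concentrated on pairs in the sets $M_i'\times M_i''$ for which \eqref{glue} is an equality. For these pairs $\psi(x)=\psi_i(x)+\lambda t_i$ and $\psi^c(y)=\zeta(y)=\psi(x)+c(x,y)$. So $\psi$ solves the DKP, and $\psi^c\in L^\infty(\nu)$.

On $\supp\mu$ one has $\psi\le A+B+\lambda$. For every $x\in\supp\mu$ there is $y$ with $(x,y)\in\supp\pi'\subset I^+$. Since $\bigcup_iM_i''$ is dense in $\supp\nu$, it meets $J^+(x)$, and so $\psi(x)\ge-A$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thmD}}

As in \cite[Theorem 2.12]{KS} and \cite{Me2}, the point is that $\ell$ grows like a square root at the lightcones. Here this growth is compared with the almost everywhere differentiability of monotone functions, which requires no assumption on the supports.

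Choose countably many smooth complete timelike vector fields $X_j$ which span every tangent space, and denote their flows by $\phi^j$. Fix $i$, and let $\psi_i,\zeta_i$ be as in the proof of Theorem \ref{thmA}. Call $x$ \emph{regular} if $\psi_i(x)$ is finite and for every $j$ the derivative
$$X_j\psi_i(x):=\frac{d}{ds}\Big|_{s=0}\psi_i(\phi^j_s(x))$$
exists and is finite. The function $\psi_i$ is monotone on each flow line, and it is finite on an interval of that line. By monotonicity the derivative can be tested with rational $s$, so the regular points form a Borel set. Lebesgue's differentiation theorem and Fubini's theorem in flow boxes show that $\Leb$-almost every point with $\psi_i(x)\in\R$ is regular. Hence $\mu_i$-almost every point is regular.

Call $y\ge x$ a \emph{partner} of $x$ if $\zeta_i(y)=\psi_i(x)+c(x,y)$. By Theorem \ref{thmA}, over $M_i$ every optimal coupling is concentrated on pairs consisting of a regular point and one of its partners. For such a pair and every $x'\le y$, formula \eqref{cconv} gives
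\begin{equation}\label{touch}
\psi_i(x')-\psi_i(x)\ge\ell(x',y)^q-\ell(x,y)^q .
\end{equation}

(a) Suppose $\ell(x,y)=0$, and apply \eqref{touch} with $x'=\phi^1_{-r}(x)$. By regularity the left hand side is $O(r)$. If $x\ne y$, the right hand side is at least $\kappa^qr^{q/2}$ by Lemma \ref{lemdef}(b), which is impossible. If $x=y$, it is at least $(\kappa r)^q$ for some $\kappa>0$ because $X_1$ is timelike, and this forces $q=1$.

(b) Let $q<1$, and let $y$ be a partner of a regular point $x$. By the proof of (a) one has $\ell(x,y)>0$. Let $\gamma\colon[0,1]\to M$ be a maximizing solution of the Euler-Lagrange equation from $x$ to $y$, and put $v:=\dot\gamma(0)\in\inte\C$. For small $|s|$ the curve $t\mapsto\phi^j_{s(1-t)}(\gamma(t))$ is timelike and joins $\phi^j_s(x)$ to $y$. Its length $l(s)$ is smooth in $s$, and the first variation formula gives
$$l(0)=\ell(x,y)=\sqrt{\LL(v)},\qquad l'(0)=-\partial_v\sqrt{\LL}\,(v)X_j(x).$$
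By \eqref{touch} the function $s\mapsto\psi_i(\phi^j_s(x))-l(s)^q$ has a local minimum at $0$. Therefore
\begin{equation}\label{legendre}
X_j\psi_i(x)=-\partial_v\big(\LL^{q/2}\big)(v)X_j(x)\quad\text{for all }j.
\end{equation}

By the signature assumption the fiber Hessian of $\sqrt\LL$ at a timelike vector $v$ is negative semidefinite with kernel $\R v$. The function $t\mapsto t^q$ has positive first and negative second derivative. So the Hessian of $\LL^{q/2}$ is negative definite on the convex set $\inte\C\cap T_xM$, and the differential of $\LL^{q/2}$ is injective there. Since the $X_j(x)$ span $T_xM$, equation \eqref{legendre} determines $v$, and $v$ determines $y=\gamma(1)$.

Thus a regular point has at most one partner, so over each $M_i$ all optimal couplings are concentrated on the same graph. Disintegrating one of them yields the Borel map $F$. Conversely, a causal coupling which is induced by $F$ over $M\setminus N$ has the optimal cost, because by Theorem \ref{thmA}(a) the part over $N$ contributes nothing. \qed

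\end{document}
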